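\documentclass[letterpaper,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\DKL}[2]{D\left(#1\,\|\,#2\right)}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathrm{d}}

\title{A Short Proof of the Conditional Central Limit Theorems\\ for Gaussian Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper concerns the distribution of a Gaussian random projection of a high-dimensional vector, conditional on the projection matrix. Reeves bounded its distance from a Gaussian distribution in quadratic Wasserstein distance and, after the addition of noise, in relative entropy. We give a short proof of both theorems under the original assumptions. The constants are no larger than the original ones, and one of the three error terms in each bound is eliminated. The key step is an elementary inequality for non-negative functions of two correlated Gaussian vectors, obtained by completing a square in the Hermite expansion.
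\end{abstract}

\section{Introduction}

If the length of a high-dimensional random vector is concentrated, and two independent copies of it are nearly orthogonal, then most of its low-dimensional projections look Gaussian. Results of this kind begin with Sudakov~\cite{sudakov} and with Diaconis and Freedman~\cite{diaconis}. They have since been made quantitative and extended to projections of growing dimension; see, for example, \cite{bobkov,meckes,dumbgen}.

The work closest to this paper is that of Reeves~\cite{reeves}, whose bounds require only a finite second moment. In his setting, a random vector $X$ in $\reals^n$ and a $k\times n$ Gaussian matrix $\Theta$ generate the projection and its noisy version,
\begin{align}
Z=\Theta X,\qquad Y=Z+\sqrt{t}\,N. \label{eq:model}
\end{align}
Here $t>0$, $N\sim\normal(0,I_k)$, and $X$, $\Theta$, $N$ are independent. His two main theorems compare the conditional distributions of $Z$ and $Y$ given $\Theta$ with Gaussian distributions.

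Our contribution is a simpler proof of these theorems. As in \cite{reeves}, the central task is to bound the mutual information $I(Y;\Theta)$. The original proof does this through the integral over $y$ of the standard deviation of the conditional density $\xi=p_{Y|\Theta}(y|\Theta)$. Estimating that integral takes a two-moment inequality, bounds on ratios of Gamma functions, exact formulas for two weighted integrals of the variance, and an appendix analyzing those formulas.

We replace the standard deviation by the gap $\sqrt{\ex{\xi^2}}-\ex{\xi}$. A three-term Hermite estimate bounds $\ex{\xi^2}$ by the expectation of a perfect square. After Minkowski's inequality, $\ex{\xi}$ cancels exactly, and what remains is controlled by a single Gaussian integral. The resulting bound (Lemma~\ref{lem:MI}) yields both theorems.

\subsection{Statement of Main Results}

We write $\DKL{P}{Q}=\int\log(\dd P/\dd Q)\,\dd P$ for relative entropy. The squared quadratic Wasserstein distance $W_2^2(P,Q)$ is the smallest value of $\ex{\|U-V\|^2}$ among pairs with $U\sim P$ and $V\sim Q$. The parameters and assumptions below are those of \cite{reeves}.

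\begin{definition}
Let $X_1,X_2$ be independent copies of $X$. For $r\in\{1,2\}$, set
\begin{align*}
\alpha(X)=\frac1n\ex{\left|\|X\|^2-\ex{\|X\|^2}\right|},\qquad
\beta_r(X)=\frac1n\left(\ex{|\langle X_1,X_2\rangle|^r}\right)^{\frac1r}.
\end{align*}
\end{definition}

\begin{assumption}[Gaussian Matrix]\label{as:matrix}
The matrix $\Theta$ has independent $\normal(0,1/n)$ entries.
\end{assumption}

\begin{assumption}[Second Moment]\label{as:moment}
The number $\gamma=\frac1n\ex{\|X\|^2}$ is positive and finite.
\end{assumption}

The Gaussian distributions matching the first two moments of $Z$ and $Y$ are then $G_Z=\normal(0,\gamma I_k)$ and $G_Y=\normal(0,(\gamma+t)I_k)$.

\begin{theorem}\label{thm:W2}
If Assumptions \ref{as:matrix} and \ref{as:moment} hold, then
\begin{align*}
\frac1\gamma\ex{W_2^2(P_{Z|\Theta},G_Z)}\le 9k\,\frac{\alpha(X)}{\gamma}+9(k+3)\left(\frac{\beta_2(X)}{\gamma}\right)^{\frac4{k+4}}.
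\end{align*}
\end{theorem}

\begin{theorem}\label{thm:KL}
If Assumptions \ref{as:matrix} and \ref{as:moment} hold, then for every $t>0$ and $\eps\in(0,1]$,
\begin{align*}
\ex{\DKL{P_{Y|\Theta}}{G_Y}}\le\frac32\,k\log\left(1+\frac\gamma t\right)\frac{\alpha(X)}{\eps\gamma}+3\left(1+\frac{(2+\eps)\gamma}{t}\right)^{\frac k4}\frac{\beta_2(X)}{\gamma}.
\end{align*}
\end{theorem}

For comparison, the right-hand sides in \cite[Theorems 1 and 2]{reeves} are, respectively,
\begin{gather*}
40\left[k\,\frac{\alpha(X)}{\gamma}+k^{\frac34}\left(\frac{\beta_1(X)}{\gamma}\right)^{\frac12}+k\left(\frac{\beta_2(X)}{\gamma}\right)^{\frac4{k+4}}\right],\\
3\left[k\log\left(1+\frac\gamma t\right)\frac{\alpha(X)}{\eps\gamma}+k^{\frac34}\left(\frac{\beta_1(X)}{\gamma}\right)^{\frac12}+k^{\frac14}\left(1+\frac{(2+\eps)\gamma}{t}\right)^{\frac k4}\frac{\beta_2(X)}{\gamma}\right].
\end{gather*}
Since $9(k+3)\le36k$, Theorems \ref{thm:W2} and \ref{thm:KL} imply both results, with their explicit constants, for all values of the parameters. They also show that the terms involving $\beta_1(X)$ and the factor $k^{1/4}$ can be dropped.

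We prove Theorem~\ref{thm:KL} in Section~\ref{sec:KL} and Theorem~\ref{thm:W2} in Section~\ref{sec:W2}. Beyond basic properties of entropy and of $W_2$, we use two classical results: the Hermite expansion \eqref{eq:hermite} and, for Theorem~\ref{thm:W2} only, Talagrand's inequality \eqref{eq:talagrand}. No result of \cite{reeves} is assumed.

\subsection{Relation to Prior Work}

The outline of our argument is due to Reeves~\cite{reeves}. This includes smoothing by Gaussian noise, restricting $X$ to a shell or moving it to a sphere, bounding the mutual information separately at each output $y$, and passing to $W_2$ by Talagrand's inequality. The part we replace is the estimate of the mutual information, which accounts for most of the work there. The two-moment method behind that estimate is developed further in \cite{reeves2}.

The individual tools also have precedents. Computing a second moment with two independent copies of $X$ is standard in this subject \cite{diaconis,dumbgen,reeves}. Lemma~\ref{lem:gap} is a linearized form of the known fact that mutual information is at most Sibson's information of order two \cite{sibson,verdu}. Lemma~\ref{lem:corr} uses a crude form of the level-one inequality from the analysis of Boolean and Gaussian functions \cite{odonnell}; a variant with $2|\rho|$ in place of $|\rho|$ also follows from Nelson's hypercontractivity theorem~\cite{nelson}, which we do not need. The Cauchy--Schwarz inequality with a Gaussian weight was applied to smoothed empirical measures by Goldfeld, Greenewald, Niles-Weed, and Polyanskiy~\cite{goldfeld}.

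Later results on random projections address different questions. Wee and Tatikonda~\cite{wee} allow the inner product of two copies to concentrate at a nonzero value, and bound the error for each fixed bounded Lipschitz test function. Hu~\cite{hu} and Klartag~\cite{klartag} obtain optimal rates for one-dimensional projections of log-concave distributions. We are not aware of an earlier alternative proof of the two theorems in \cite{reeves}.

\subsection{Some Consequences}

Removing $\beta_1(X)$ improves the rate of convergence when the number of projections is small.

\begin{cor}\label{cor:rate}
Suppose that Assumptions \ref{as:matrix} and \ref{as:moment} hold, and that $\alpha(X)$ and $\beta_2(X)$ are at most $C\gamma/\sqrt n$ for some $C\ge1$. Then
\begin{align*}
\frac1\gamma\ex{W_2^2(P_{Z|\Theta},G_Z)}\le45\,C\,k\,n^{-\frac2{k+4}}.
\end{align*}
\end{cor}
\begin{proof}
Use $n^{-1/2}\le n^{-2/(k+4)}$, $C^{4/(k+4)}\le C$, and $k+3\le4k$ in Theorem~\ref{thm:W2}.
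\end{proof}

The bound in \cite[Corollary 3]{reeves} has an additional term of order $n^{-1/4}$, which dominates when $k\le3$. For a single projection, the rate improves from $n^{-1/4}$ to $n^{-2/5}$.

\subsection{Notation}

Logarithms are natural, $h$ denotes differential entropy, and $\phi_v$ is the density of $\normal(0,vI_k)$. For a vector, $\|\cdot\|$ is the Euclidean norm. For a function on $\reals^k$, we use the Gaussian norms $\|f\|_p=(\ex{|f(N)|^p})^{1/p}$. An event $\cE$ in the conditioning, as in $I(Y;\Theta\mid\cE)$, means that the quantity is computed under $\pr{\,\cdot\mid\cE}$. Such terms are omitted when the event has probability zero.

We put $S=\frac1n\|X\|^2$ and $S_i=\frac1n\|X_i\|^2$. Both theorems are invariant under $(X,t)\mapsto(X/\sqrt\gamma,\,t/\gamma)$, so it suffices to prove them for $\gamma=1$. In that case $\alpha(X)=\ex{|S-1|}$. Assumption~\ref{as:matrix} is in force throughout.

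\section{Bounds on Relative Entropy}\label{sec:KL}

\subsection{Reduction to Mutual Information}

We first account for the fluctuations in the length of $X$.

\begin{lemma}\label{lem:shell}
Let $\gamma=1$, $\eps\in(0,1]$, and $\cE=\{|S-1|\le\eps/3\}$. Then
\begin{align*}
\ex{\DKL{P_{Y|\Theta}}{G_Y}}\le\frac{3k}{2\eps}\log\left(1+\frac1t\right)\alpha(X)+\pr{\cE}\,I(Y;\Theta\mid\cE).
\end{align*}
\end{lemma}
\begin{proof}
The entropies below are finite because $Y$ has finite second moment and contains independent Gaussian noise. The distribution of $Y$ is $\normal(0,(t+S)I_k)$ given $X$, and $\normal(\Theta X,tI_k)$ given $(X,\Theta)$. Since conditioning reduces entropy,
\begin{align*}
h(Y\mid\Theta)&\ge\pr{\cE}\,h(Y\mid\Theta,\cE)+\pr{\cE^c}\,h(Y\mid\Theta,\cE^c)\\
&\ge\pr{\cE}\big(h(Y\mid X,\cE)-I(Y;\Theta\mid\cE)\big)+\pr{\cE^c}\,h(Y\mid X,\Theta,\cE^c)\\
&=\frac k2\ex{\log\big(2\pi e(t+S\one_\cE)\big)}-\pr{\cE}\,I(Y;\Theta\mid\cE).
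\end{align*}
As $\ex{\|Y\|^2}=k(t+1)$, it follows that
\begin{align*}
\ex{\DKL{P_{Y|\Theta}}{G_Y}}&=\frac k2\log\big(2\pi e(t+1)\big)-h(Y\mid\Theta)\\
&\le\frac k2\ex{\log\frac{t+1}{t+S\one_\cE}}+\pr{\cE}\,I(Y;\Theta\mid\cE).
\end{align*}
The function $s\mapsto\log\frac{t+1}{t+s}$ is convex on $[0,1]$ and non-positive for $s\ge1$. Hence it is at most $|1-s|\log(1+1/t)$ for all $s\ge0$. Finally, $|1-S\one_\cE|\le\frac3\eps|S-1|$ holds both on $\cE$ and on $\cE^c$.
\end{proof}

\subsection{Two Elementary Inequalities}

The first inequality reduces the mutual information to a second moment.

\begin{lemma}\label{lem:gap}
The conditional and marginal densities of $Y$ satisfy
\begin{align*}
I(Y;\Theta)\le2\int_{\reals^k}\left(\sqrt{\ex{p_{Y|\Theta}^2(y|\Theta)}}-p_Y(y)\right)\dd y.
\end{align*}
\end{lemma}
\begin{proof}
Fix $y$. The variable $\xi=p_{Y|\Theta}(y|\Theta)$ is positive and bounded, with mean $m=p_Y(y)$. Jensen's inequality for the probability measure $(\xi/m)\,\dd\mathbb{P}$, followed by $\log x\le x-1$, gives
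\begin{align*}
\ex{\xi\log\frac\xi m}\le2m\log\frac{\sqrt{\ex{\xi^2}}}{m}\le2\left(\sqrt{\ex{\xi^2}}-m\right).
\end{align*}
The integral of the left-hand side over $y$ is $I(Y;\Theta)$.
\end{proof}

For $\rho\in[-1,1]$, call $(N_1,N_2)$ a $\rho$-correlated pair if it is jointly Gaussian, each $N_i$ is $\normal(0,I_k)$, and $\ex{N_1N_2^T}=\rho I_k$. We recall the Hermite expansion \cite[Section 11.2]{odonnell}. Every $f$ with $\|f\|_2<\infty$ is an orthogonal sum $\sum_{d\ge0}f^{(d)}$, where $f^{(d)}$ is a linear combination of Hermite polynomials of total degree $d$. In particular, $f^{(0)}=\ex{f(N)}$ and $f^{(1)}(z)=\langle\ex{f(N)N},z\rangle$. For two such functions and a $\rho$-correlated pair,
\begin{align}
\ex{f(N_1)g(N_2)}=\sum_{d\ge0}\rho^d\,\ex{f^{(d)}(N)\,g^{(d)}(N)}.\label{eq:hermite}
\end{align}

\begin{lemma}\label{lem:corr}
If $(N_1,N_2)$ is a $\rho$-correlated pair and $f,g\ge0$ satisfy $\|f\|_2,\|g\|_2<\infty$, then
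\begin{align*}
\ex{f(N_1)g(N_2)}\le\left(\sqrt{\|f\|_1\|g\|_1}+|\rho|\sqrt{\|f\|_2\|g\|_2}\right)^2.
\end{align*}
\end{lemma}
\begin{proof}
Put $A=\sqrt{\|f\|_1\|g\|_1}$ and $B=\sqrt{\|f\|_2\|g\|_2}$. In \eqref{eq:hermite}, the term $d=0$ equals $A^2$. By the Cauchy--Schwarz inequality, the terms $d\ge2$ sum to at most $\rho^2B^2$. For the term $d=1$, choose a unit vector $u$ with $\|f^{(1)}\|_2=\ex{f(N)\langle u,N\rangle}$. Since $f\ge0$ and $\ex{\langle u,N\rangle^4}=3$, two more applications of Cauchy--Schwarz give
\begin{align*}
\|f^{(1)}\|_2^2\le\ex{f(N)}\,\ex{f(N)\langle u,N\rangle^2}\le\sqrt3\,\|f\|_1\|f\|_2.
\end{align*}
The same holds for $g$. Thus \eqref{eq:hermite} is at most $A^2+\sqrt3\,|\rho|AB+\rho^2B^2\le(A+|\rho|B)^2$.
\end{proof}

\subsection{Bound on the Mutual Information}

For a vector $X$ that is almost surely nonzero, let $\rho$ be the cosine of the angle between two independent copies, and let $\eta(X)$ be its root mean square:
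\begin{align*}
\rho=\frac{\langle X_1,X_2\rangle}{\|X_1\|\,\|X_2\|},\qquad\eta(X)=\sqrt{\ex{\rho^2}}.
\end{align*}
The next result is the main estimate. It does not require $\gamma=1$.

\begin{lemma}\label{lem:MI}
If $0<S\le b$ almost surely, then for every $t>0$,
\begin{align*}
I(Y;\Theta)\le2\left(1+\frac{2b}t\right)^{\frac k4}\eta(X).
\end{align*}
\end{lemma}
\begin{proof}
Fix $y$ and set $f_s(z)=\phi_t(y-\sqrt s\,z)$. Take $X_1,X_2$ independent of $\Theta$. Given $(X_1,X_2)$, the vectors $N_i=\Theta X_i/\sqrt{S_i}$ form a $\rho$-correlated pair. Since $p_{Y|\Theta}(y|\theta)=\ex{\phi_t(y-\theta X)}$, we have
\begin{align*}
p_Y(y)=\ex{\|f_S\|_1},\qquad\ex{p_{Y|\Theta}^2(y|\Theta)}=\ex{f_{S_1}(N_1)f_{S_2}(N_2)}.
\end{align*}
Apply Lemma~\ref{lem:corr} conditionally on $(X_1,X_2)$, and then Minkowski's inequality:
\begin{align}
\sqrt{\ex{p_{Y|\Theta}^2(y|\Theta)}}
&\le\sqrt{\ex{\|f_{S_1}\|_1\|f_{S_2}\|_1}}+\sqrt{\ex{\rho^2\|f_{S_1}\|_2\|f_{S_2}\|_2}}\notag\\
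&\le p_Y(y)+\sqrt{q(y)},\label{eq:pointwise}
\end{align}
where $q(y)=\ex{\rho^2\|f_{S_1}\|_2^2}$. The second line uses independence for the first term, and $2uv\le u^2+v^2$ with the symmetry between $X_1$ and $X_2$ for the second. The identity $\phi_t^2=(4\pi t)^{-k/2}\phi_{t/2}$ and Gaussian convolution give
\begin{align*}
q(y)=(4\pi t)^{-\frac k2}\,\ex{\rho^2\,\phi_{S_1+t/2}(y)}.
\end{align*}

Now let $\tau=t+2b$, so that $S_1+t/2\le\tau/2$. For $0<v\le\tau/2$,
\begin{align*}
\int\frac{\phi_v(y)}{\phi_\tau(y)}\,\dd y=(2\pi\tau)^{\frac k2}\left(1-\frac v\tau\right)^{-\frac k2}\le(4\pi\tau)^{\frac k2}.
\end{align*}
Lemma~\ref{lem:gap}, the bound \eqref{eq:pointwise}, and Cauchy--Schwarz with the weight $\phi_\tau$ therefore yield
\[
I(Y;\Theta)\le2\int\sqrt{q(y)}\,\dd y\le2\left(\int\frac{q(y)}{\phi_\tau(y)}\,\dd y\right)^{\frac12}\le2\left(\frac\tau t\right)^{\frac k4}\eta(X).\qedhere
\]
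\end{proof}

\subsection{Proof of Theorem~\ref{thm:KL}}

Let $\gamma=1$ and take $\cE$ as in Lemma~\ref{lem:shell}. If $\pr{\cE}=0$, that lemma already gives the result. Otherwise, let $X'$ have the distribution of $X$ given $\cE$. On $\cE$ we have $\frac23\le S\le1+\frac\eps3$. Writing $\cE_1,\cE_2$ for the corresponding events for $X_1,X_2$, we obtain
\begin{align*}
\pr{\cE}^2\,\eta^2(X')=\ex{\frac{\langle X_1,X_2\rangle^2}{n^2S_1S_2}\,\one_{\cE_1\cap\cE_2}}\le\frac94\,\beta_2^2(X).
\end{align*}
Because $\cE$ depends only on $X$, conditioning on it gives the model \eqref{eq:model} with $X'$ in place of $X$. Lemma~\ref{lem:MI} with $b=1+\eps/2$ then shows that
\begin{align*}
\pr{\cE}\,I(Y;\Theta\mid\cE)\le3\left(1+\frac{2+\eps}t\right)^{\frac k4}\beta_2(X).
\end{align*}
Substituting this into Lemma~\ref{lem:shell} proves the theorem.\hfill$\square$

\section{Bounds on Wasserstein Distance}\label{sec:W2}

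Talagrand's inequality~\cite{talagrand} states that every distribution $Q$ on $\reals^k$ satisfies
\begin{align}
W_2^2\big(Q,\normal(0,I_k)\big)\le2\,\DKL{Q}{\normal(0,I_k)}.\label{eq:talagrand}
\end{align}
In this section $\gamma=1$, so that $G_Z=\normal(0,I_k)$.

\subsection{Vectors of Constant Length}

\begin{lemma}\label{lem:sphere}
If $S=1$ almost surely, then $T=Y/\sqrt{1+t}$ satisfies
\begin{align*}
\ex{\|Z-T\|^2}\le kt,\qquad\ex{W_2^2(P_{T|\Theta},G_Z)}\le4\left(1+\frac2t\right)^{\frac k4}\eta(X).
\end{align*}
\end{lemma}
\begin{proof}
Both $Z$ and $T$ have marginal distribution $G_Z$, and $\ex{\|Z-T\|^2}=2k\big(1-(1+t)^{-1/2}\big)\le kt$. Moreover, $\ex{\DKL{P_{T|\Theta}}{G_Z}}=I(T;\Theta)=I(Y;\Theta)$. The second claim now follows from \eqref{eq:talagrand} and Lemma~\ref{lem:MI} with $b=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:W2}}

Let $U$ be uniform on the sphere of radius $\sqrt n$ in $\reals^n$ and independent of $(X,\Theta,N)$. We move $X$ to this sphere by setting
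\begin{align*}
\widetilde X=\begin{cases}X/\sqrt S,&S\ge1/2,\\ U,&S<1/2,\end{cases}
\qquad\widetilde Z=\Theta\widetilde X,\qquad T=\frac{\widetilde Z+\sqrt t\,N}{\sqrt{1+t}}.
\end{align*}
Given $X$, the mean of $\frac1n\|X-\widetilde X\|^2$ is $(\sqrt S-1)^2\le|S-1|$ in the first case and $S+1\le3|S-1|$ in the second. Hence
\begin{align}
\ex{\|Z-\widetilde Z\|^2}=\frac kn\ex{\|X-\widetilde X\|^2}\le3k\,\alpha(X).\label{eq:move}
\end{align}

Next, take two independent copies of $(X,U)$ and condition on $(X_1,X_2)$. If $S_1,S_2\ge1/2$, the squared cosine between $\widetilde X_1$ and $\widetilde X_2$ is at most $4\langle X_1,X_2\rangle^2/n^2$. Otherwise one of the two vectors is uniform and independent of the other, and the squared cosine has mean $1/n$. The symmetric matrix $M=\frac1n\ex{XX^T}$ has trace one, so $\beta_2^2(X)=\operatorname{tr}(M^2)\ge1/n$. Therefore
\begin{align}
\eta^2(\widetilde X)\le4\beta_2^2(X)+\frac1n\le5\beta_2^2(X).\label{eq:eta}
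\end{align}

For each value of $\Theta$, apply the triangle inequality for $W_2$ along $P_{Z|\Theta}$, $P_{\widetilde Z|\Theta}$, $P_{T|\Theta}$, $G_Z$, using the couplings just constructed for the first two steps. Squaring and averaging gives
\begin{align*}
\ex{W_2^2(P_{Z|\Theta},G_Z)}
&\le3\,\ex{\|Z-\widetilde Z\|^2}+3\,\ex{\|\widetilde Z-T\|^2}+3\,\ex{W_2^2(P_{T|\Theta},G_Z)}\\
&\le9k\,\alpha(X)+3kt+27\left(1+\frac2t\right)^{\frac k4}\beta_2(X).
\end{align*}
The second line uses \eqref{eq:move}, Lemma~\ref{lem:sphere} applied to $\widetilde X$, \eqref{eq:eta}, and $4\sqrt5<9$.

Let $\delta=\beta_2(X)^{4/(k+4)}>0$. If $\delta\le1/3$, choose $t=3\delta$. Then $1+2/t\le1/\delta$ and $\delta^{-k/4}\beta_2(X)=\delta$, so the last display is at most $9k\,\alpha(X)+9(k+3)\delta$. If $\delta>1/3$, the independent coupling gives $\ex{W_2^2(P_{Z|\Theta},G_Z)}\le2k\le6k\delta$. In both cases the theorem follows.\hfill$\square$

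\section{Conclusion}

Both conditional central limit theorems of \cite{reeves} follow from one estimate, Lemma~\ref{lem:MI}, which depends on $X$ only through an upper bound on its length and the mean squared cosine between two independent copies. The simplification comes from absorbing the first-order Hermite term into a perfect square, and the same step removes $\beta_1(X)$ from the bounds. We have not tried to optimize the constants or the exponent $4/(k+4)$.

\end{document}
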